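\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Maximal speed in magnetic fields]{The maximal speed of semi-relativistic electrons in magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

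\begin{abstract}
We determine when the square-root Pauli operator
$\sqrt{(\sigma\cdot(-i\nabla+A))^2+m^2}+V$ respects the speed of light.
Let $c_*(\beta)$ be the supremum of its propagation speeds over all bounded
electric potentials and all magnetic fields with $|B|\le\beta m^2$.
We prove that $c_*(\beta)=1$ if and only if $\beta\le1$, so that the threshold
is exactly Schwinger's critical field. For large $\beta$ we show that
$c_*(\beta)$ is bounded above and below by constant multiples of
$\log\log\beta$. The upper bounds come with exponentially small tails,
uniformly in the potentials. Without spin we obtain a light cone of speed one
for arbitrary classical or quantized vector potentials, with the same constants
as in the sharp estimate known for $A=0$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

\noindent
Square-root Hamiltonians are the simplest way to give an electron a relativistic
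kinetic energy that is bounded below. With spin and minimal coupling they are
used for heavy atoms in magnetic fields \cite{EFS}, and they form the electronic
part of the semi-relativistic Pauli--Fierz model \cite{KM,MiyaoSpohn}. A
spinless version appears in the scattering theory of \cite{FGS}. One of their
attractions is that the classical velocity $p/\sqrt{p^2+m^2}$ is smaller than the
speed of light. This article answers the question whether the quantum dynamics
obeys the same speed limit in an electromagnetic field.

The square root is non-local, and even a free wave function develops tails
instantaneously \cite{Hegerfeldt,Ruijsenaars}. The question is therefore whether
the probability outside the light cone is small. For operators $\omega(p)+V$ with
an analytic dispersion relation, exponential bounds of this kind were proved by
Sigal and Wu \cite{SW1}. For $\sqrt{p^2+m^2}+V$, Breteaux, Faupin, and Grasselli
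\cite{BFG1} obtained the sharp estimate $e^{-m(r-|t|)}$ on the transition
amplitude between convex sets at distance $r$. Non-linear and many-body versions
are studied in \cite{BFG2,BDFGL}. In these relativistic models the kinetic energy
is a Fourier multiplier, and the speed is found by continuing its symbol to
complex momenta. The abstract form of the method \cite{SW2} takes as a hypothesis
that the Hamiltonian, conjugated with an exponential weight, has a bounded
imaginary part. In a magnetic field no explicit formula for this imaginary part
is available, and to our knowledge the maximal speed has not been determined.

The answer turns out to depend on spin. A spinless particle satisfies the bound
of \cite{BFG1}, with unchanged constants, for every classical or quantized vector
potential. For an electron with spin, let $c_*(\beta)$ be the supremum of the
asymptotic speeds that can be reached in static fields with $|B|\le\beta m^2$.
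We shall show that
\[
c_*(\beta)=1\ \ (\beta\le1),\qquad
c_*(\beta)>1\ \ (\beta>1),\qquad
c_*(\beta)\asymp\log\log\beta\ \ (\beta\to\infty).
\]
In physical units, $\beta=1$ is Schwinger's field $m^2c^3/e\hbar$. Above it, entire
wave packets can travel faster than light for all time, and there is no speed
limit that holds in all fields. The threshold has a simple explanation. If an
electric field compensates the Lorentz force, a fast electron with the
favourable spin orientation moves like a free particle of squared mass
$m^2-|B|$. Tachyonic modes caused by a magnetic moment are known for vector
fields with anomalous coupling \cite{MS}. Here they occur for spin $1/2$ and the
normal magnetic moment, although the operator under the root is at least $m^2$.

Our upper bounds use conjugation with exponential weights, as in
\cite{CT,SW1,BFG1}. K\"onenberg and Matte \cite[Lemma~4.3]{KM} proved a
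field-independent lower bound on the real part of a conjugated square root, in
order to localize low-lying states. In Section~\ref{sec-cone} we derive a squared
version of their inequality and combine it with a Lyapunov equation, which then
controls the imaginary part with the exact constant. In Section~\ref{sec-crit} we
construct superluminal states in every constant field above the threshold.

The double logarithm has its origin in the fact that the absolute value is not
operator Lipschitz \cite{Kato73,McIntosh}. For abstract operators, its sharp
doubly logarithmic modulus of continuity was found by Aleksandrov and Peller
\cite{AP}. The main task in Section~\ref{sec-strong} is to realize the matrices
behind these results by ordinary magnetic and electric fields in $\RR^3$, at a
controlled cost in field strength. Three estimates on square roots are deferred
to Appendix~\ref{app}.

Our principal results are Theorem~\ref{thm-cone} (Exponential light cone),
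Theorem~\ref{thm-crit} (Critical field), and Theorem~\ref{thm-strong}
(Strong fields).

\section{NOTATION}

\noindent
We set $\hbar$ and the speed of light equal to one and absorb the charge into the
potentials. The mass $m$ is positive, and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$
are the Pauli matrices. Scalar products are anti-linear in the first entry.
Multiplication with the characteristic function of $\Omega$ is denoted by
$\one_\Omega$. Unless stated otherwise, $C,C',\ldots$ are positive universal
constants which may change from line to line.

The space $C_b^\infty$ consists of the smooth functions which are bounded together
with all their derivatives. For $a,\theta>0$ we use the weights
\[
\WW_{a,\theta}:=\big\{F\in C_b^\infty(\RR^3,\RR):\ |\nabla F|\le a,\
|\nabla\Delta F|\le2a\theta\big\}.
\]

We recall three standard facts. If $X\ge0$ is self-adjoint and $Z$ is symmetric on
its domain $\mathcal D(X)$, then Heinz's inequality \cite[Theorem~V.4.12]{Kato}
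states that
\begin{equation}\label{heinz}
\|Zu\|\le\|Xu\|\ \text{ on }\mathcal D(X)\quad\Longrightarrow\quad
|\SP{u}{Zu}|\le\SP{u}{Xu}\ \text{ on }\mathcal D(X).
\end{equation}
For bounded $X,X'\ge0$, operator monotonicity of the root gives
\begin{equation}\label{holder}
\|\sqrt X-\sqrt{X'}\|\le\|X-X'\|^{1/2}.
\end{equation}
Finally, for self-adjoint $T\ge m^2$ we have, as forms on $\mathcal D(\sqrt T)$,
\begin{equation}\label{root}
\sqrt T=\frac2\pi\int_0^\infty\big(1-s^2(T+s^2)^{-1}\big)\,ds.
\end{equation}

\section{SQUARE-ROOT HAMILTONIANS AND THEIR MAXIMAL SPEED}

\noindent
Let $A\in C^\infty(\RR^3,\RR^3)$ have a bounded field $B=\operatorname{curl}A$,
and put $\Pi:=-i\nabla+A$. The operator $D:=\sigma\cdot\Pi$ is essentially
self-adjoint on $C_0^\infty(\RR^3,\CC^2)$, and we use the same symbol for its
closure. For $V\in L^\infty(\RR^3,\RR)$ the square-root Pauli operator is
\begin{equation}\label{pauli}
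H_{A,V}:=\sqrt{T}+V,\qquad T:=D^2+m^2=\Pi^2+\sigma\cdot B+m^2.
\end{equation}
The maximal speed of a Hamiltonian $H$ is
\[
c(H):=\inf\Big\{c>0:\ \lim_{t\to\infty}
\big\|\one_{\{|x|\ge ct\}}e^{-itH}\psi\big\|=0\ \text{ for all }\psi\Big\},
\]
and the quantity we wish to study is
\[
c_*(\beta):=\sup\big\{c(H_{A,V}):\ \|B\|_\infty\le\beta m^2,\
V\in L^\infty(\RR^3,\RR)\big\},\qquad\beta\ge0.
\]
It is non-decreasing in $\beta$. A dilation shows that it does not depend on $m$.

Most of our upper bounds need only the following structure.

\begin{hypothesis}\label{hyp}
Let $\HH=L^2(\RR^3,\mathfrak h)$ with a separable Hilbert space $\mathfrak h$.
The operators $\Pi_1,\Pi_2,\Pi_3$ are symmetric on a common dense domain. This
domain is invariant under multiplication with every $f\in C_b^\infty(\RR^3)$, and
$[\Pi_j,f]=-i\partial_jf$ on it. The operators $M$ and $W$ are bounded and
self-adjoint and commute with all bounded functions of $x$. The operator $T$ is
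associated with the closure $\ft$ of the form
$\sum_j\|\Pi_ju\|^2+\SP{u}{Mu}$. For some $b\ge0$,
\[
T\ge m^2,\qquad M\ge m^2-b.
\]
\end{hypothesis}

Under this hypothesis we write
\[
S:=\sqrt T,\qquad\QQ:=\mathcal D(S),\qquad H:=S+W,
\]
and we give $\QQ$ the norm $\|Su\|=\ft[u]^{1/2}$. The operators $\Pi_j$ and their
commutation relations extend to $\QQ$ by continuity. Multiplication with
$f\in C_b^\infty$ is bounded on $\QQ$, with a norm controlled by
$\|f\|_\infty+\|\nabla f\|_\infty$.

The operator \eqref{pauli} satisfies Hypothesis~\ref{hyp} with
$b=\|B\|_\infty$. Spinless particles satisfy it with $M=m^2$ and $b=0$. In that
case $A$ may be any element of $L^2_{\rm loc}(\RR^3,\RR^3)$. It may also be a
quantized vector potential with any ultraviolet cutoff and any coupling constant,
$\mathfrak h$ being the photon Fock space.

\section{EXPONENTIAL LIGHT CONES}\label{sec-cone}

\noindent
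Hypothesis~\ref{hyp} is assumed throughout this section. We begin with the
classical integral solution of Lyapunov's equation, in a form suited to
unbounded operators.

\begin{lemma}\label{le-lyap}
Let $X$ be self-adjoint with a strictly positive lower bound. Let $Y$ and $Z$ be
symmetric on $\mathcal D(X)$, let $Y$ be $X$-bounded, and suppose that
\[
\Re\SP{Xu}{Yu}=\SP{u}{Zu},\qquad\|Zu\|\le\kappa\|Xu\|,\qquad u\in\mathcal D(X).
\]
Then $Y$ is bounded and $\|Y\|\le\kappa$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal D(X)$ and $u_s:=e^{-sX}u$. In the graph norm of $X$, this curve
is continuous on $[0,\infty)$, differentiable on $(0,\infty)$, and tends to zero
at infinity. Moreover,
$\frac{d}{ds}\SP{u_s}{Yu_s}=-2\SP{u_s}{Zu_s}$. By \eqref{heinz},
\[
|\SP{u}{Yu}|\le2\kappa\int_0^\infty\SP{u_s}{Xu_s}\,ds=\kappa\|u\|^2.\qedhere
\]
\end{proof}

Let $F\in\WW_{a,\theta}$ with $a<m$. On $\QQ$ we define
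$S_\pm:=e^{\pm F}Se^{\mp F}$ and the three symmetric operators
\begin{equation}\label{XYZ}
X:=\frac{S_++S_-}{2},\qquad Y:=\frac{S_+-S_-}{2i},\qquad
Z:=\nabla F\cdot\Pi-\frac i2\,\Delta F.
\end{equation}
They are bounded from $\QQ$ to $\HH$.

\begin{lemma}\label{le-id}
For all $u\in\QQ$,
\begin{align}
\|Xu\|^2&=\ft[u]-\big\||\nabla F|u\big\|^2+\|Yu\|^2,\label{id1}\\
\Re\SP{Xu}{Yu}&=\SP{u}{Zu}.\label{id2}
\end{align}
The operator $X$ is self-adjoint on $\QQ$, and $X\ge(m^2-a^2)^{1/2}$.
\end{lemma}

\begin{proof}
Since $S_\pm=X\pm iY$,
\[
\SP{S_-u}{S_+u}=\|Xu\|^2-\|Yu\|^2+2i\Re\SP{Xu}{Yu}.
\]
The left side also equals $\ft[e^Fu,e^{-F}u]$, which is
\[
\SP{(\Pi-i\nabla F)u}{(\Pi+i\nabla F)u}+\SP{u}{Mu}
=\ft[u]-\big\||\nabla F|u\big\|^2+2i\SP{u}{Zu}.
\]
Comparing real and imaginary parts gives \eqref{id1} and \eqref{id2}.

For $s\in[0,1]$, let $X_s$ be defined with $sF$ in place of $F$. The map
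$s\mapsto X_s$ is norm continuous with values in the bounded operators from $\QQ$
to $\HH$. By \eqref{id1},
\begin{equation}\label{coerc}
\|X_su\|^2\ge(1-a^2/m^2)\|Su\|^2\ge(m^2-a^2)\|u\|^2.
\end{equation}
Hence $\|(X_{s'}-X_s)u\|\le\frac12\|X_su\|$ whenever $|s-s'|$ is smaller than some
fixed positive number. If $X_s$ is self-adjoint and non-negative, then so is
$X_{s'}$, by the Kato--Rellich theorem and \eqref{heinz}. Starting from $X_0=S$ we
reach $X_1=X$ in finitely many steps. The lower bound now follows from
\eqref{coerc}.
\end{proof}

By operator monotonicity, \eqref{id1} implies $X\ge(T-|\nabla F|^2)^{1/2}$, which
is the inequality of \cite[Lemma~4.3]{KM}. We use it in the squared form to
compare $X$ with $Z$.

\begin{lemma}\label{le-Y}
For $0<a<m$ and $F\in\WW_{a,\theta}$,
\[
\|Y\|\le a\,\max\Big\{1,\frac{b+\theta}{m^2-a^2}\Big\}^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $\nabla F\cdot\Pi=Z+\frac i2\Delta F$ and
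$[Z,\Delta F]=-i\nabla F\cdot\nabla\Delta F$. Therefore
\[
\|\nabla F\cdot\Pi u\|^2=\|Zu\|^2+\tfrac14\|(\Delta F)u\|^2
+\tfrac12\SP{u}{(\nabla F\cdot\nabla\Delta F)u}.
\]
Together with $M\ge m^2-b$ this gives
\begin{equation}\label{Zbd}
\|Zu\|^2\le a^2\Big(\sum_j\|\Pi_ju\|^2+\theta\|u\|^2\Big)
\le a^2\big(\ft[u]+(b+\theta-m^2)\|u\|^2\big).
\end{equation}
By \eqref{id1}, $\ft[u]\le\|Xu\|^2+a^2\|u\|^2$. If $b+\theta\le m^2-a^2$, it
follows that $\|Zu\|\le a\|Xu\|$. Otherwise \eqref{coerc} yields
$\|Zu\|^2\le a^2(b+\theta)(m^2-a^2)^{-1}\|Xu\|^2$. In both cases the claim follows
from \eqref{id2} and Lemma~\ref{le-lyap}.
\end{proof}

\begin{theorem}[{\bf Exponential light cone}]\label{thm-cone}
Assume Hypothesis~\ref{hyp}. Let $\Omega,\Omega'\subset\RR^3$ be Borel sets at
distance $r>0$, and let $t\in\RR$.

\smallskip\noindent
(i) If $b<m^2$ and both sets are convex, then
\[
\|\one_{\Omega'}e^{-itH}\one_\Omega\|\le e^{-\sqrt{m^2-b}\,(r-|t|)}.
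\]
(ii) If $0<a<m$, $c\ge1$, and $c^2(m^2-a^2)>b$, then
\[
\|\one_{\Omega'}e^{-itH}\one_\Omega\|\le C(a,b,c,m)\,e^{-a(r-c|t|)}.
\]
(iii) If $H=H_{A,V}$ and $\|B\|_\infty\le\beta m^2$ with $\beta\ge16$, then
\[
\|\one_{\Omega'}e^{-itH}\one_\Omega\|\le
C\exp\Big(-\frac m2\big(r-C|t|\log\log\beta\big)\Big).
\]
\end{theorem}

\begin{proof}
Let $\psi\in\QQ=\mathcal D(H)$ and $u_t:=e^Fe^{-itH}\psi$. Since $W$ commutes with
$e^F$, we have $\frac{d}{dt}\|u_t\|^2=2\SP{u_t}{Yu_t}$. Consequently,
\begin{equation}\label{weighted}
\|e^Fe^{-itH}e^{-F}\|\le e^{\|Y\||t|},
\end{equation}
and thus
\begin{equation}\label{sets}
\|\one_{\Omega'}e^{-itH}\one_\Omega\|\le
\exp\Big(\|Y\||t|+\sup_\Omega F-\inf_{\Omega'}F\Big).
\end{equation}

(i) There are a unit vector $e$ and a number $s$ such that $e\cdot x\le s$ on
$\Omega$ and $e\cdot x\ge s+r$ on $\Omega'$. Let $0<a<\sqrt{m^2-b}$ and
$\theta:=m^2-b-a^2$. For large $R$, the function
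$F(x):=aR\tanh((e\cdot x-s)/R)$ belongs to $\WW_{a,\theta}$, and $\|Y\|\le a$ by
Lemma~\ref{le-Y}. In \eqref{sets} we let $R\to\infty$ and then
$a\nearrow\sqrt{m^2-b}$.

(ii) Let $f:=\min\{\operatorname{dist}(\cdot,\Omega),r\}$ and $F:=a\,f*\zeta_R$,
where $\zeta_R$ is a standard mollifier supported in the ball of radius $R$. Then
\[
|\nabla F|\le a,\qquad|\nabla\Delta F|\le Ca/R^2,\qquad|F-af|\le aR.
\]
Put $\theta:=c^2(m^2-a^2)-b$ and $R:=C'\theta^{-1/2}$, with $C'$ so large that
$F\in\WW_{a,\theta}$. Then $\|Y\|\le ac$, and \eqref{sets} gives the claim with
the constant $e^{2aR}$.

(iii) We use the weight from (ii) with $a=m/2$ and $\theta=m^2$, and we estimate
$\|Y\|$ by Lemma~\ref{le-loglog}.
\end{proof}

For $A=0$, part (i) is the estimate of \cite{BFG1}. None of our bounds depends on
$W$, so they extend to singular interactions.

\begin{corollary}\label{cor-sing}
Let $W_\pm\ge0$ be self-adjoint operators whose spectral projections commute with
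all bounded functions of $x$. Assume that the form sum $S+W_+$ is densely defined
and that $W_-\le S+W_++\mathrm{const}$ as forms. Then the strong resolvent limit
\[
H:=\lim_{l\to\infty}\lim_{n\to\infty}\big(S+\min\{W_+,n\}-\min\{W_-,l\}\big)
\]
exists, and parts (i) and (ii) of Theorem~\ref{thm-cone} hold for it. If the form
$S+W_+-W_-$ is closable, then $H$ is associated with its closure.
\end{corollary}

\begin{proof}
The inner sequence of forms is increasing. The outer one is decreasing and
uniformly bounded below. Existence and identification of the limits are the
monotone convergence theorems for forms \cite{Simon}. The unitary groups then
converge strongly, and norm bounds survive strong limits.
\end{proof}

\begin{remark}
The corollary covers the spinless semi-relativistic Pauli--Fierz model, with $W_+$
the photon energy and $W_-=\gamma/|x|$, for every $\gamma$ at which the model is
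bounded below. It also applies to each particle of an interacting system, the
other coordinates being included in $\mathfrak h$. Furthermore, \eqref{weighted}
can be multiplied over consecutive time intervals. Hence the theorem holds for
potentials $A$ and $W$ that are piecewise constant in time, with a common $b$, and
for all strong limits of the corresponding propagators. Spin coupled to a
quantized field is not covered, since $M$ is then unbounded below.
\end{remark}

\section{SUPERLUMINAL MOTION ABOVE THE CRITICAL FIELD}\label{sec-crit}

\noindent
Our lower bounds come from group velocities. We say that a family of self-adjoint
operators $h(k)$ in a Hilbert space $\mathfrak k$, with $k$ in an open set
$O\subset\RR^d$, is a family of \emph{fibers} of $H$ if there is an isometry
$J:L^2(O,\mathfrak k)\to\HH$ with
\[
e^{-itH}Jg=J\big(e^{-ith(\cdot)}g(\cdot)\big),\qquad
x_1Jg=J(i\partial_{k_1}g),\qquad g\in C_0^1(O,\mathfrak k).
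\]
Below, $J$ is always an inverse Fourier or Bloch--Floquet transform. The next
lemma is the usual wave packet argument; compare \cite{AK}.

\begin{lemma}\label{le-packet}
Let $h(k)$ be fibers of $H$. Suppose that $h(k)\phi(k)=\lambda(k)\phi(k)$, where
$\lambda$ and $\phi$ are $C^1$ on $O$ and $\|\phi(k)\|=1$. Then
$c(H)\ge|\partial_{k_1}\lambda(k)|$ for all $k\in O$.
\end{lemma}

\begin{proof}
Let $w$ be a value of $\partial_{k_1}\lambda$, and suppose that $c(H)<c<|w|$. Pick
$0<\eta<|w|-c$ and an $L^2$-normalized $f\in C_0^\infty(O)$ with
$|\partial_{k_1}\lambda-w|\le\eta$ on its support. The normalized solution
$\psi_t:=J(e^{-it\lambda}f\phi)$ satisfies
\[
\|(x_1-wt)\psi_t\|\le\eta t+\|\partial_{k_1}(f\phi)\|,\qquad t>0.
\]
The left side is at least
$(|w|-c)\,t\,\|\one_{\{|x|<ct\}}\psi_t\|=(|w|-c)\,t\,(1+o(1))$ as $t\to\infty$.
This is a contradiction.
\end{proof}

Now let $b>m^2$ and $A=(bx_2,0,0)$, so that $B=(0,0,-b)$. Let $V$ depend only on
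$y:=x_2$. We restrict $H_{A,V}$ to the subspace $\sigma_3=1$ and take the Fourier
transform in $x_1$ and $x_3$. This gives the fibers
\[
h(k)=\sqrt{T(k)}+V,\qquad
T(k)=-\partial_y^2+(k_1+by)^2+k_3^2+m^2-b,
\]
in $L^2(\RR)$, where $k=(k_1,k_3)$. Note that $T(k)\ge m^2$. By
Lemma~\ref{le-analytic}, $v(k):=\partial_{k_1}\sqrt{T(k)}$ exists as a symmetric,
$\sqrt{T(k)}$-bounded operator. Differentiating $\|\sqrt{T(k)}u\|^2$ we get
\[
\Re\SP{\sqrt{T(k)}u}{v(k)u}=\SP{u}{(k_1+by)u}.
\]
Since $\|(k_1+by)u\|^2\le(b/m^2)\|\sqrt{T(k)}u\|^2$, Lemma~\ref{le-lyap} shows
that $v(k)$ is bounded.

\begin{lemma}\label{le-fast}
If $b>m^2$, there are a normalized, non-negative $\phi\in C_0^\infty(\RR)$ and a
point $k^0=(k_1^0,0)$ such that $\SP{\phi}{v(k^0)\phi}>1$.
\end{lemma}

\begin{proof}
Choose $\phi$ even, non-negative, normalized, and so widely spread that
$\gamma:=b-m^2-\|\phi'\|^2>0$. For $\kappa>0$ we write
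$T(\kappa,0)=\kappa^2(1+G)$, where
\[
G=\frac{2by}{\kappa}+\frac{-\partial_y^2+b^2y^2+m^2-b}{\kappa^2}\ge-1.
\]
We have $|\sqrt{1+s}-1-s/2+s^2/8|\le|s|^3$ for $s\ge-1$. Moreover,
$\SP{\phi}{|G|^3\phi}\le\|G\phi\|\|G^2\phi\|=O(\kappa^{-3})$ as
$\kappa\to\infty$. The spectral theorem therefore gives
\[
\SP{\phi}{\sqrt{T(\kappa,0)}\phi}-\kappa
=\frac\kappa2\SP{\phi}{G\phi}-\frac\kappa8\|G\phi\|^2+O(\kappa^{-2})
=-\frac{\gamma}{2\kappa}+O(\kappa^{-2}),
\]
because the two terms containing $\|y\phi\|^2$ cancel. This function of $\kappa$
is eventually negative and tends to zero. Its derivative,
$\SP{\phi}{v(\kappa,0)\phi}-1$, is thus positive somewhere.
\end{proof}

\begin{theorem}[{\bf Critical field}]\label{thm-crit}
We have $c_*(\beta)=1$ for $0\le\beta\le1$, and $1<c_*(\beta)\le\sqrt\beta$ for
$\beta>1$. More precisely, for every constant magnetic field with $|B|>m^2$ there
is a smooth bounded $V$, depending on one coordinate only, with $c(H_{A,V})>1$.
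\end{theorem}

\begin{proof}
Let $c>\max\{1,\sqrt\beta\}$. Theorem~\ref{thm-cone}(ii) applies with small $a$.
Hence $\|\one_{\{|x|\ge c't\}}e^{-itH}\psi\|\to0$ for every $c'>c$, first for
compactly supported $\psi$ and then, by density, for all $\psi$. This proves the
upper bounds. Lemma~\ref{le-packet} with $A=0$, $V=0$, and
$\lambda(k)=\sqrt{|k|^2+m^2}$ gives $c_*(\beta)\ge1$.

After a rotation and a gauge transformation, a constant field of strength
$b>m^2$ has the form considered above. Take $\phi$ and $k^0$ from
Lemma~\ref{le-fast}, and let $g>0$ be the Gaussian ground state of the oscillator
$T(k^0)$. Products of real polynomials with $\sqrt g$ are dense in
$L^4(\RR,\RR)$, since Hermite functions span a dense subspace of the Schwartz
space. We approximate $\sqrt\phi$ by such a product, square it, and add a small
positive multiple of $g$. As $v(k^0)$ is bounded, this produces a strictly
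positive polynomial $R$ such that
\[
\psi:=Rg,\qquad\|\psi\|=1,\qquad\SP{\psi}{v(k^0)\psi}>1.
\]
Expanding $\psi$ in eigenfunctions of $T(k^0)$, we find
$\sqrt{T(k^0)}\psi=\widetilde Rg$ with a real polynomial $\widetilde R$ of the
same degree as $R$. Thus
\[
V:=-\widetilde R/R
\]
is smooth and bounded, and $h(k^0)\psi=0$.

The operator $h(k^0)$ has compact resolvent. Its semigroup improves positivity, by
Mehler's formula, subordination, and the Trotter product formula. By the
Perron--Frobenius theorem its lowest eigenvalue is simple and has a positive
eigenfunction. This eigenfunction is not orthogonal to $\psi>0$, so it equals
$\psi$. By Lemma~\ref{le-analytic}, the eigenvalue and the eigenfunction continue
analytically to a neighborhood of $k^0$, and
\[
\partial_{k_1}\lambda(k^0)=\SP{\psi}{v(k^0)\psi}>1.
\]
Lemma~\ref{le-packet} completes the proof.
\end{proof}

\section{THE MAXIMAL SPEED IN STRONG FIELDS}\label{sec-strong}

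\noindent
We now show that the double logarithm in Theorem~\ref{thm-cone}(iii) is attained.
The fields will be independent of $x_3$ and periodic in $x_1$. We first construct
a Bloch fiber of $D$ with $2n$ zero modes, half of them moving in each direction.
On these modes every Hermitian matrix can be produced by a vector potential, and
also by an electric potential.

We keep writing $y=x_2$. For $L>0$ let $\mathbb T:=\RR/(2\pi/L)\ZZ$ and
$\mathfrak k:=L^2(\mathbb T\times\RR,\CC^2)$.

\begin{lemma}\label{le-modes}
There are universal constants $L\ge2$ and $\delta\in(0,1)$ with the following
property. For every $n\ge2$ there is a real $\varphi\in C_b^\infty(\RR)$, with
$|\varphi|,|\varphi'|\le1$, such that the operator
\[
D_0:=\sigma_1(-i\partial_{x_1}+y)-i\sigma_2\partial_y+\sigma_3\varphi(y)
\quad\text{in }\mathfrak k,
\]
its kernel $\NN$, and the orthogonal projection $P$ onto $\NN$ satisfy:

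\smallskip\noindent
(a) $\dim\NN=2n$, and $|D_0|\ge\delta/2$ on $\NN^\perp$.

\smallskip\noindent
(b) The operator $\tau:=P\sigma_1P$ on $\NN$ has $n$ eigenvalues $\ge\delta/2$ and
$n$ eigenvalues $\le-\delta/2$.

\smallskip\noindent
(c) Let $\Gamma\in\{1,\sigma_3\}$, and let $K$ be Hermitian on $\NN$ with
$\|K\|\le2$. Then $K=P\Gamma fP$ for some real
$f\in C_b^\infty(\mathbb T\times\RR)$ with
$\|f\|_\infty+\|\nabla f\|_\infty\le e^{Cn^6}$.
\end{lemma}

\begin{proof}
\emph{Choice of $\varphi$.} Let
\[
I:=\{l+4nl^2:\ l=1,\ldots,2n\}\subset[1,18n^3].
\]
The differences $i-j$, for $i\ne j$ in $I$, are pairwise distinct. Indeed, such a
difference determines $l-l'$ by reduction modulo $4n$, and then it determines
$l^2-l'^2$. Put $s_j:=1$ for $n$ elements of $I$ and $s_j:=-1$ for the other $n$.
Let $t_j\in[-1,1]$, $j\in I$, be parameters. For $j\in\ZZ\setminus I$ put $s_j:=0$
and $t_j:=1$.

Fix an even $\chi_0\in C_0^\infty((-\frac12,\frac12),[0,1])$ that equals one on
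$[-\frac14,\frac14]$. With $y_j:=y-Lj$ and $\chi_j:=\chi_0(y_j/L)$, define
\[
\varphi:=\delta\sum_{j\in\ZZ}(t_j-s_jy_j)\chi_j.
\]
Then $|\varphi|\le\delta L$ and $|\varphi'|\le C\delta$. Let
$g_j:=\pi^{-1/4}e^{-y_j^2/2}$. The mass of $g_j^2$ outside $\{|y_j|\le L/4\}$ is
$o(1/L)$. We can therefore fix $L$ so large that, for all $j$ and all values of
the parameters,
\begin{equation}\label{gauss}
\Big|\int\varphi g_j^2-\delta t_j\Big|\le\frac\delta8,\qquad
\Big|\int\varphi'g_j^2+\delta s_j\Big|\le\frac\delta8,\qquad
\int\chi_jg_j^2\ge\frac78.
\end{equation}

\emph{Proof of (a).} On the Fourier mode $e^{-iLjx_1}$, the operator $D_0$ acts as
\[
d_j=\begin{pmatrix}\varphi&y_j-\partial_y\\ y_j+\partial_y&-\varphi\end{pmatrix}.
\]
For $\varphi=0$ its kernel is spanned by $(g_j,0)$, and its other eigenvalues have
modulus at least $\sqrt2$. For small $\delta$, therefore, $d_j$ has exactly one
eigenvalue $E_j$ in $(-1,1)$, and it is simple. It has a real normalized
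eigenfunction $\psi_j=(p_j,q_j)$, and perturbation theory gives
\begin{equation}\label{pert}
\Big|E_j-\int\varphi g_j^2\Big|\le C\delta^2,\qquad
\|\psi_j-(g_j,0)\|\le C\delta.
\end{equation}
The constants do not depend on $n$, $j$, or the parameters. The same is true of
all smallness conditions on $\delta$ in this proof.

We take $\delta$ so small that $|E_j-\delta t_j|\le\delta/4$. The continuous map
$(t_j)_{j\in I}\mapsto(t_j-E_j/\delta)_{j\in I}$ then sends $[-1,1]^I$ into
itself. From now on $(t_j)_{j\in I}$ is a fixed point, which exists by Brouwer's
theorem. Thus $E_j=0$ for $j\in I$, while $E_j\ge3\delta/4$ for $j\notin I$. This
proves (a). An orthonormal basis of $\NN$ is
\[
e_j:=(L/2\pi)^{1/2}e^{-iLjx_1}\psi_j(y),\qquad j\in I.
\]

\emph{Proof of (b).} For $j\in I$ we have $p_j'=-y_jp_j+\varphi q_j$ and
$q_j'=y_jq_j+\varphi p_j$. With $\rho_j:=p_j^2-q_j^2$ it follows that
\begin{equation}\label{ode}
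(p_jq_j)'=\varphi|\psi_j|^2,\qquad\rho_j'=-2y_j|\psi_j|^2.
\end{equation}
The operator $\tau$ is diagonal in the basis $(e_j)$, with entries
\[
2\int p_jq_j=-2\int y_j\varphi|\psi_j|^2=\int\varphi\rho_j'=-\int\varphi'\rho_j.
\]
By \eqref{gauss} and \eqref{pert}, this differs from $\delta s_j$ by at most
$\delta/8+C\delta^2\le\delta/2$.

\emph{Proof of (c).} We first bound the overlaps of the zero modes from below. The
differential equations give $|(\log|\psi_j|)'|\le|y_j|+1$. By \eqref{pert},
$|\psi_j|\ge1/C$ at some point with $|y_j|\le1$. Hence
$|\psi_j|^2\ge e^{-C(1+y_j^2)}$ everywhere. We integrate the second equation in
\eqref{ode} from $+\infty$ if $y_j\ge0$, and from $-\infty$ otherwise, and obtain
\[
\rho_j\ge e^{-C(1+y_j^2)}.
\]
In particular $p_j$ has no zeros, and $p_j>|q_j|$ by \eqref{pert}. Since
\[
(p_ip_j-|q_iq_j|)^2-\rho_i\rho_j=(p_i|q_j|-p_j|q_i|)^2\ge0,
\]
we have $p_ip_j\pm q_iq_j\ge\sqrt{\rho_i\rho_j}$. For both choices of $\Gamma$
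this yields
\begin{equation}\label{overlap}
\SP{\psi_i}{\Gamma\psi_j}\ge e^{-Cn^6},\qquad i,j\in I.
\end{equation}

Next, let $N_{ij}:=\SP{\psi_i}{\Gamma\chi_j\psi_i}$ for $i,j\in I$. The $\chi_j$
have disjoint supports, so $\sum_j|N_{ij}|\le1$. For small $\delta$,
\eqref{gauss} and \eqref{pert} give $N_{ii}\ge3/4$. The real matrix $N$ is thus
diagonally dominant, and its inverse has norm at most two on $\ell^\infty(I)$.
Write $K_{ij}:=\SP{e_i}{Ke_j}$ and solve $\sum_jN_{ij}\alpha_j=K_{ii}$, so that
$|\alpha_j|\le4$. Set
\[
f:=\sum_{j\in I}\alpha_j\chi_j+
\sum_{\substack{i,j\in I\\ i\ne j}}
\frac{K_{ij}}{\SP{\psi_i}{\Gamma\psi_j}}\,e^{-iL(i-j)x_1}.
\]
This function is real. Because the differences $i-j$ are distinct,
$\SP{e_i}{\Gamma fe_j}=K_{ij}$ for all $i,j\in I$. The bound on $f$ follows from
\eqref{overlap}.
\end{proof}

The next lemma is a version of the classical Hilbert matrix obstruction to
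Lipschitz continuity of the absolute value; compare \cite{AP,Kato73,McIntosh}.

\begin{lemma}\label{le-matrix}
Let $n$ be sufficiently large, and let $\tau$ be as in Lemma~\ref{le-modes}. There
are Hermitian $K,K'$ on $\NN$, of norm at most two, and
$\kappa_0\in\{\pm16^{-n}\}$ such that the two lowest eigenvalues
$\mu_1(\kappa)\le\mu_2(\kappa)$ of $|K+\kappa\tau|+K'$ satisfy
\begin{align*}
\mu_2(\kappa)-\mu_1(\kappa)&\ge1/2\qquad\text{for }|\kappa|\le|\kappa_0|,\\
\mu_1(0)-\mu_1(\kappa_0)&\ge|\kappa_0|\,(C^{-1}\log n-1).
\end{align*}
\end{lemma}

\begin{proof}
For $1\le j,l\le n$ put $\Phi_{jl}:=(2^{-j}-2^{-l})/(2^{-j}+2^{-l})$. By Hilbert's
inequality, the matrix with zero diagonal and entries $1/(\pi(l-j))$ is a
contraction. Its entrywise product with $\Phi$ has off-diagonal entries at least
$1/(3\pi|j-l|)$. Testing with a constant vector shows that this product has norm
at least $C^{-1}\log n$. Every contraction is a convex combination of unitary
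matrices. So there is a unitary $U$ with
\[
\big\|(\Phi_{jl}U_{jl})_{j,l}\big\|\ge C^{-1}\log n.
\]

Let $e_j^\pm$, $1\le j\le n$, be orthonormal eigenvectors of $\tau$, with
eigenvalues $\tau_j^+\ge\delta/2$ and $\tau_j^-\le-\delta/2$. Define an
orthonormal basis of $\NN$ and the operator $K$ by
\[
f_j^+:=\frac{e_j^++e_j^-}{\sqrt2},\qquad
f_l^-:=\sum_{j=1}^nU_{jl}\frac{e_j^+-e_j^-}{\sqrt2},\qquad
Kf_j^\pm:=\pm2^{-j}f_j^\pm.
\]
For $|\kappa|\le2^{-n-1}$, the matrix $G(\kappa):=|K+\kappa\tau|$ is at least
$2^{-n-1}$ and depends smoothly on $\kappa$. Differentiating its square gives
\[
GG'+G'G=K\tau+\tau K+2\kappa\tau^2,\qquad GG''+G''G=2\tau^2-2G'^2.
\]
Solving these Lyapunov equations we obtain $\|G'\|\le C2^n$ and
$\|G''\|\le C8^n$. For $v:=G'(0)$ the first equation also gives
\[
\SP{f_j^+}{vf_l^-}=\Phi_{jl}\SP{f_j^+}{\tau f_l^-}
=\tfrac12(\tau_j^+-\tau_j^-)\,\Phi_{jl}U_{jl}.
\]
The factors $\frac12(\tau_j^+-\tau_j^-)$ are at least $\delta/2$, which is
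universal. Hence $\|v\|\ge C^{-1}\log n$.

Choose a unit vector $\xi$ and the sign of $\kappa_0$ such that
$\kappa_0\SP{\xi}{v\xi}=-|\kappa_0|\|v\|$. Put
$K':=-|K|-|\xi\rangle\langle\xi|$. Then $\mu_1(0)=-1$ and $\mu_2(0)=0$. The first
claim follows because $\|G(\kappa)-G(0)\|\le C8^{-n}$ for
$|\kappa|\le|\kappa_0|$. The second follows by using $\xi$ as a trial vector:
\[
\mu_1(\kappa_0)\le-1-|\kappa_0|\|v\|+C8^n\kappa_0^2
\le-1-|\kappa_0|(\|v\|-1).\qedhere
\]
\end{proof}

\begin{theorem}[{\bf Strong fields}]\label{thm-strong}
There is a universal constant $C$ such that
\[
C^{-1}\log\log\beta\le c_*(\beta)\le C\log\log\beta,\qquad\beta\ge16.
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm-cone}(iii). Since $c_*\ge1$, it
suffices to prove the lower bound for large $\beta$.

Let $n$ be large, and take $\varphi$, $K$, $K'$, and $\kappa_0$ from the two
preceding lemmas. By Lemma~\ref{le-modes}(c) there are real functions $f$ and
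$\tilde f$ with $P\sigma_3fP=K$ and $P\tilde fP=K'$. For small $\ve>0$ we set
\[
A:=\big(y,\,0,\,\varphi(y)+\ve f(x_1,y)\big),\qquad
V:=\ve\tilde f(x_1,y),\qquad m:=\ve^{3/2}.
\]
We apply the Bloch--Floquet transform in $x_1$ and the Fourier transform in
$x_3$. For $|k_1|<L/2$ and $k_3\in\RR$, the resulting fibers of $H_{A,V}$ in
$\mathfrak k$ are
\[
h(k)=\big((D_0+\ve\sigma_3f+k_1\sigma_1+k_3\sigma_3)^2+m^2\big)^{1/2}
+\ve\tilde f.
\]
At $k=(\ve\kappa,0)$ with $|\kappa|\le|\kappa_0|$, we use Lemma~\ref{le-low} with
$\eta=\ve e^{Cn^6}$. It shows that the two lowest eigenvalues
$\lambda_1\le\lambda_2$ of $h(k)$ are discrete and satisfy
\[
\big|\ve^{-1}\lambda_j(\ve\kappa,0)-\mu_j(\kappa)\big|\le\ve^{1/2}e^{C'n^6},
\qquad j=1,2.
\]
We choose $\ve:=e^{-C''n^6}$, with $C''$ so large that Lemma~\ref{le-low} applies,
the right side is at most $|\kappa_0|$, and $\ve\|\nabla f\|_\infty\le1$.

By Lemma~\ref{le-matrix}, $\lambda_1$ is then simple and isolated along the
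segment from $0$ to $(\ve\kappa_0,0)$, and
\[
\lambda_1(0,0)-\lambda_1(\ve\kappa_0,0)\ge\ve|\kappa_0|\,(C^{-1}\log n-3).
\]
By Lemma~\ref{le-analytic}, $\lambda_1$ and its eigenvector are analytic near each
point of the segment. The mean value theorem and Lemma~\ref{le-packet} give
\[
c(H_{A,V})\ge C^{-1}\log n-3.
\]
On the other hand, $\|B\|_\infty\le3$, so $\|B\|_\infty/m^2\le e^{C_1n^6}$ with a
universal $C_1$. Recall that $c_*$ is non-decreasing and independent of $m$. For
large $\beta$ we take $n:=\lfloor(C_1^{-1}\log\beta)^{1/6}\rfloor$ and obtain the
assertion.
\end{proof}

\appendix
\section{ESTIMATES ON SQUARE ROOTS}\label{app}

\noindent
The first lemma improves Lemma~\ref{le-Y} in strong fields. Above the energy
$\sqrt b$ the Zeeman term is harmless. Below it we use that $T-m^2$ is the square
of a first order operator, together with a Schur multiplier bound of the type
studied in \cite{AP}.

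\begin{lemma}\label{le-loglog}
Let $T$ be given by \eqref{pauli}, with $\|B\|_\infty\le b=\beta m^2$ and
$\beta\ge16$. Let $0<a\le m/2$ and $F\in\WW_{a,m^2}$. Then the operator $Y$ in
\eqref{XYZ} satisfies $\|Y\|\le Ca\log\log\beta$.
\end{lemma}

\begin{proof}
Put $g:=\sigma\cdot\nabla F$. Then $\|g\|\le a$, $e^FDe^{-F}=D+ig$, and
$Dg+gD=2Z$. For $s\ge0$ and $\omega:=(m^2+s^2)^{1/2}$ we have
\[
R_s:=(T+s^2)^{-1}=\frac1{2i\omega}\big((D-i\omega)^{-1}-(D+i\omega)^{-1}\big).
\]
Expanding $(D+ig\mp i\omega)^{-1}$ in a Neumann series and using
$a\le\omega/2$, we find
\[
\big\|e^FR_se^{-F}-R_s+2iR_sZR_s\big\|\le2a^2/\omega^4.
\]
Since $\SP{u}{Yu}=\Im\SP{e^Fu}{Se^{-F}u}$, formula \eqref{root} gives, for
normalized $u\in\QQ$,
\begin{equation}\label{first}
\Big|\SP{u}{Yu}-\frac4\pi\int_0^\infty s^2\SP{R_su}{ZR_su}\,ds\Big|
\le\frac{4a^2}{\pi}\int_0^\infty\frac{s^2\,ds}{\omega^4}=\frac{a^2}m.
\end{equation}

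We already know that $Y$ is bounded. It therefore suffices to estimate the first
integral in \eqref{first} on bounded spectral subspaces of $S$, uniformly in the
subspace. From now on all operators are compressed to such a subspace. The
integral, with its prefactor, is then the quadratic form of
\[
Y_1:=2\int_0^\infty e^{-sS}Ze^{-sS}\,ds.
\]
Indeed, if $S$ has finite spectrum, both expressions multiply the block of $Z$
between the eigenvalues $\lambda$ and $\lambda'$ by $2/(\lambda+\lambda')$. The
general case follows by approximating $S$ in norm.

Let $Q$ be the spectral projection of $S$ for $[m,\sqrt b]$, and let
$Q^\perp:=1-Q$. By \eqref{Zbd}, $\|Zu\|^2\le a^2(\|Su\|^2+b\|u\|^2)$. On the range
of $Q^\perp$ we thus have $\|Zu\|\le\sqrt2\,a\|Su\|$, and \eqref{heinz} gives
\[
\|Q^\perp Y_1Q^\perp\|\le\sqrt2\,a.
\]
Moreover, $\|ZQ\|\le a\sqrt{2b}$ and $\|Q^\perp e^{-sS}\|\le e^{-s\sqrt b}$, so
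that
\[
\|Q^\perp Y_1Q\|\le2\sqrt2\,a.
\]

For the remaining block put $N:=QS^{-1}DgQ$, which has norm at most $a$. Since
$2Z=Dg+gD$,
\[
QY_1Q=N_1+N_1^*,\qquad N_1:=\int_0^\infty Se^{-sS}Ne^{-sS}\,ds.
\]
For $0<\vartheta<1$, Mellin inversion gives
\[
\frac{\lambda}{\lambda+\lambda'}=\frac12\int_\RR
\frac{(\lambda/\lambda')^{\vartheta+i\xi}}{\sin\pi(\vartheta+i\xi)}\,d\xi.
\]
By the same approximation argument as before,
\[
N_1=\frac12\int_\RR
\frac{S^{\vartheta+i\xi}NS^{-\vartheta-i\xi}}{\sin\pi(\vartheta+i\xi)}\,d\xi.
\]
The numerator has norm at most $a\beta^{\vartheta/2}$. With
$\vartheta:=1/\log\beta<1/2$ we arrive at
\[
\|N_1\|\le Ca\int_\RR\frac{d\xi}{(\sin^2\pi\vartheta+\sinh^2\pi\xi)^{1/2}}
\le C'a\log\log\beta.\qedhere
\]
\end{proof}

The fibers in Sections~\ref{sec-crit} and~\ref{sec-strong} have the following form
near every point $k^0$. In both cases $p$ consists of the first and third
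components of the kinetic momentum at $k^0$.

\begin{lemma}\label{le-analytic}
Let $T(k)=T_0+2(k-k^0)\cdot p+|k-k^0|^2\ge m^2$, where $T_0$ is self-adjoint and
the $p_j$ are symmetric with $p_jT_0^{-1/2}$ bounded. Then
$k\mapsto\sqrt{T(k)}\,T_0^{-1/2}$ is real analytic in norm near $k^0$. If $V$ is
bounded and self-adjoint, every simple isolated eigenvalue of $\sqrt{T_0}+V$
continues analytically to an eigenvalue $\lambda(k)$ of $\sqrt{T(k)}+V$. A
normalized eigenvector $\phi(k)$ can be chosen analytic, and
$\partial_{k_1}\lambda=\SP{\phi}{(\partial_{k_1}\sqrt{T})\phi}$.
\end{lemma}

\begin{proof}
Neither the domain nor the form domain of $T(k)$ depends on $k$. By \eqref{root}
and the resolvent identity, $\sqrt{T(k)}\,T_0^{-1/2}-1$ equals
\[
\frac2\pi\int_0^\infty s^2(T(k)+s^2)^{-1}
\big\{(T(k)-T_0)T_0^{-1/2}\big\}(T_0+s^2)^{-1}\,ds.
\]
The operator in braces is a polynomial in $k-k^0$ with bounded coefficients and
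no constant term. For complex $k$ near $k^0$, a Neumann series shows that the
first resolvent is analytic and bounded by $2/(m^2+s^2)$. The integral thus
converges uniformly and is analytic. The remaining statements are standard
perturbation theory for analytic families with constant domain
\cite[Chapter~VII]{Kato}.
\end{proof}

\begin{lemma}\label{le-low}
Let $D_0$ be self-adjoint with a finite-dimensional kernel $\NN$. Let $P$ be the
projection onto $\NN$, and assume that $|D_0|\ge\delta/2>0$ on $\NN^\perp$. There
are $\eta_0,C>0$, depending only on $\delta$, such that the following holds. If
$N$ and $V$ are self-adjoint with norms at most $\eta\le\eta_0$, and
$m\le\eta^{3/2}$, then the lowest $\dim\NN$ min-max values of
\[
\big((D_0+N)^2+m^2\big)^{1/2}+V
\]
are discrete eigenvalues. They differ from the corresponding eigenvalues of
$|PNP|+PVP$ on $\NN$ by at most $C\eta^{3/2}$.
\end{lemma}

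\begin{proof}
Put $D_1:=D_0+N$. Replacing the square root by $|D_1|$ changes the operator by at
most $m$ in norm. Let $\eta_0\le\delta/8$, and let $P_1$ be the Riesz projection
of $D_1$ for the circle $|z|=\delta/4$. Then
\[
\|P_1-P\|\le C\eta,\qquad\|D_1P_1\|\le\eta,\qquad\|D_0P_1\|\le2\eta.
\]
For small $\eta_0$ there is a unitary $U$ with $UP=P_1U$ and $\|U-1\|\le C\eta$.
The operator $D_2:=U^*D_1U$ commutes with $P$, and $|D_2|\ge\delta/4$ on
$\NN^\perp$. Since $PD_0=0$,
\[
PD_2P=P(U^*-1)D_0P_1U+PU^*NUP=PNP+O(\eta^2).
\]
The squares of $PD_2P$ and $PNP$ thus differ by $O(\eta^3)$. By \eqref{holder},
their absolute values differ by $O(\eta^{3/2})$. Also $U^*VU=V+O(\eta^2)$.

Now consider $U^*(|D_1|+V)U$ as a block operator on $\NN\oplus\NN^\perp$. Its first
diagonal block is $|PNP|+PVP+O(\eta^{3/2})$, which has norm $O(\eta)$. Its second
diagonal block is at least $\delta/8$. The off-diagonal blocks have norm at most
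$\eta$, so their sum lies between
$\pm\big((16\eta^2/\delta)P+(\delta/16)(1-P)\big)$. For small $\eta_0$ the claim
follows from the min-max principle.
\end{proof}

\end{document}
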